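# A short proof of Shelah's partition relation above a strongly compact cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's theorem that $(2^{<\lambda})^+\to(\lambda+\zeta)^2_\theta$ whenever $\zeta,\theta<\kappa<\lambda$, with $\kappa$ strongly compact and $\lambda$ regular. It uses one elementary submodel, one compactness argument and the pigeonhole principle.

## §1

This note gives a simpler proof of the following result of Shelah [Sh:761].

**1.1 Theorem.** *Let $\kappa$ be strongly compact, let $\lambda>\kappa$ be regular, and let $\zeta,\theta<\kappa$. Then*
$$\left(2^{<\lambda}\right)^+\to(\lambda+\zeta)^2_\theta .$$

The proof also works unchanged for $\kappa=\omega$ and for $\lambda=\kappa$. The journal version of [Sh:761] treats in addition singular $\lambda$ with $\operatorname{cf}(\lambda)\ge\kappa$, which we do not consider.

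Results for two colours go back to unpublished work of Hajnal and to Shelah [Sh:26]. Baumgartner, Hajnal and Todorčević [BHT93] proved the relation in ZFC for finite $\theta$ and $2^{|\zeta|}<\lambda$. Theorem 1.1 allows infinitely many colours. An exposition of it appears in Hajnal and Larson [HL10, §6].

Shelah's proof first builds a normal filter on whose positive sets the set of colours is stable. It then obtains an auxiliary colouring by compactness, and stabilizes again for the two colourings together. A second use of compactness gives a small set with a partition property, and a final recursion produces the homogeneous set.

We keep two of his ideas, the stable set of colours and the small set, and prove what we need about them in 1.2 and 1.3. Working with an elementary submodel follows [BHT93] and [HL10], and the compactness argument is of the kind in de Bruijn and Erdős [dBE51]. The step that appears to be new is the last one, where we choose $\theta^+$ small sets in succession and apply the pigeonhole principle to them. This removes the auxiliary colouring, the second stabilization and one of the two uses of compactness. No normal filter is constructed.

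**Notation.** Put $\mu=2^{<\lambda}$ and fix a colouring $F:[\mu^+]^2\to\theta$. We write $F(x,y)=F(y,x)$ for $F(\{x,y\})$. For $\xi<\theta$ and $u\subseteq\mu^+$ let
$$\Gamma_\xi(u)=\{y\in\mu^+\setminus u: F(x,y)=\xi\text{ for all }x\in u\}.$$
A set is *$\xi$-homogeneous* if all its pairs have colour $\xi$. A *$\xi$-block* is a $\xi$-homogeneous set of order type $\zeta$, and a *block* is a $\xi$-block for some $\xi$. We may assume $\zeta\ge2$, so a block determines its colour.

About $\kappa$ we use that it is a regular strong limit cardinal and that every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter.

*Proof of Theorem 1.1.* Since $\lambda$ is regular, $\mu^{<\lambda}=\mu$. So for a sufficiently large regular $\chi$ there is $N\prec(H(\chi),\in)$ with
$$|N|=\mu,\qquad \mu\cup\{\mu,F\}\subseteq N,\qquad [N]^{<\lambda}\subseteq N .$$
Then $z=N\cap\mu^+$ is an ordinal below $\mu^+$. Call $X\subseteq\mu^+$ *large* if $z\in X\in N$. An intersection of fewer than $\lambda$ large sets is large.

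Let $C$ be the set of $\xi<\theta$ such that every large set contains a pair of colour $\xi$. Note that $C\in[N]^{<\lambda}\subseteq N$. For each $\xi\in\theta\setminus C$ choose a large set with no pair of colour $\xi$, and let $A$ be the intersection of these sets (or $\mu^+$, if $C=\theta$). Then $A$ is large, and every pair from $A$ has its colour in $C$.

**1.2 Claim.** *If $\xi\in C$, then every large set $Y$ contains a $\xi$-block.*

*Proof.* Suppose $Y$ contains none. Let $h$ be a maximal $\xi$-homogeneous subset of $Y\cap z\cap\Gamma_\xi(\{z\})$. Its order type is less than $\zeta$, so $h\in N$, and $Y'=Y\cap\Gamma_\xi(h)$ is large. By maximality, no $v\in Y'\cap z$ has $F(v,z)=\xi$. Hence
$$\{w\in Y': F(v,w)\ne\xi\text{ for all }v\in Y'\cap w\}$$
is large. This set has no pair of colour $\xi$, contradicting $\xi\in C$. $\square_{1.2}$

Call $a\subseteq\mu^+$ *good* if for every $g:a\to C$ there are $\xi\in C$ and a $\xi$-block $b\subseteq a$ on which $g$ is constantly $\xi$.

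**1.3 Lemma.** *Every large set $X$ has a good subset $a\subseteq z$ with $|a|<\kappa$.*

*Proof.* First, $X$ itself is good. Otherwise, by elementarity, some counterexample $g:X\to C$ lies in $N$. For $\xi=g(z)$ the set $g^{-1}\{\xi\}$ is large, so it contains a $\xi$-block by 1.2, a contradiction.

Now suppose that no $a\in[X]^{<\kappa}$ is good, and choose a counterexample $g_a:a\to C$ for each such $a$. Let $U$ be a $\kappa$-complete ultrafilter on $[X]^{<\kappa}$ containing $\{a:x\in a\}$ for every $x\in X$. As $|C|<\kappa$, we can define $g:X\to C$ by
$$g(x)=\xi\iff\{a: x\in a\text{ and }g_a(x)=\xi\}\in U .$$
Since $X$ is good, $g$ is constantly $\xi$ on some $\xi$-block $b$. As $|b|<\kappa$, there is $a\supseteq b$ with $g_a$ constantly $\xi$ on $b$, contrary to the choice of $g_a$.

So some $a\in[X]^{<\kappa}$ is good. By elementarity we may take $a\in N$. Then $\sup a\in N\cap\mu^+$, so $a\subseteq z$. $\square_{1.3}$

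**1.4 Lemma.** *There is $\delta<z$ such that for every $s\in[\delta]^{<\lambda}$ some $y\in(A\cap\delta)\setminus s$ satisfies $F(x,y)=F(x,z)$ for all $x\in s$.*

*Proof.* For $s\in[\mu^+]^{<\lambda}$ and $t:s\to\theta$, let $r(s,t)$ be the least $y\in A\setminus s$ with $F(x,y)=t(x)$ for all $x\in s$, or $0$ if there is no such $y$. For each $\gamma<\mu^+$ there are at most $\mu$ pairs $(s,t)$ with $s\subseteq\gamma$. Closing off in $\lambda$ steps therefore gives $\delta<\mu^+$ such that $r(s,t)<\delta$ for all $s\in[\delta]^{<\lambda}$ and $t:s\to\theta$. As $r\in N$, we may take $\delta\in N$, that is, $\delta<z$.

Given $s\in[\delta]^{<\lambda}$, put $t(x)=F(x,z)$ for $x\in s$. Since $z\in A\setminus s$ realizes $t$, the ordinal $y=r(s,t)$ is as required. $\square_{1.4}$

*Conclusion of the proof of Theorem 1.1.* Fix $\delta$ as in 1.4, and suppose that $F$ has no homogeneous set of order type $\lambda+\zeta$.

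For each $\xi<\theta$ and each $\xi$-block $b\subseteq z\setminus\delta$, choose a maximal $\xi$-homogeneous subset $s_b$ of $\delta\cap\Gamma_\xi(b\cup\{z\})$. The set $s_b\cup b$ is $\xi$-homogeneous and $s_b$ lies below $b$, so $|s_b|<\lambda$. Thus $s_b$ and $b$ belong to $N$, and so does
$$X_b=\{w<\mu^+:\ \delta\cap\Gamma_\xi(s_b\cup b\cup\{w\})=\emptyset\}.$$
The maximality of $s_b$ gives $z\in X_b$. Hence $X_b$ is large.

Using 1.3, choose by recursion on $i<\theta^+$ good sets $a_i\subseteq z$ of size less than $\kappa$ with
$$a_i\subseteq (A\setminus\delta)\cap\bigcap\{X_b: b\text{ is a block contained in }a_k\text{ for some }k<i\}.$$
This is possible because $\kappa$ is a regular strong limit and $\theta^+<\kappa$: fewer than $\kappa$ blocks are involved, so the set on the right is large. By the same count and the regularity of $\lambda$, the set
$$s=\bigcup\{s_b: b\text{ is a block contained in }a_i\text{ for some }i<\theta^+\}$$
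has size less than $\lambda$. By 1.4, choose $y\in(A\cap\delta)\setminus s$ with $F(x,y)=F(x,z)$ for all $x\in s$.

For each $i$ the function $F(y,\cdot)$ maps $a_i$ into $C$, because $y\in A\cap\delta$ and $a_i\subseteq A\setminus\delta$. As $a_i$ is good, there are $\xi_i\in C$ and a $\xi_i$-block $b_i\subseteq a_i$ on which $F(y,\cdot)$ is constantly $\xi_i$. By the pigeonhole principle there are $i<j<\theta^+$ with $\xi_i=\xi_j$. Call this colour $\xi$, put $b=b_i$, and take any $w\in b_j$. Then:

- $F(x,y)=F(x,z)=\xi$ for all $x\in s_b$;
- $F(x,y)=\xi$ for all $x\in b\cup\{w\}$;
- $y\notin s_b\cup b\cup\{w\}$, since $y\notin s$ and $y<\delta$.

So $y\in\delta\cap\Gamma_\xi(s_b\cup b\cup\{w\})$, which means that $w\notin X_b$. But $w\in a_j\subseteq X_b$, a contradiction. $\square_{1.1}$
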